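\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{open}[theorem]{Open Problem}

\DeclareMathOperator{\scol}{scol}
\DeclareMathOperator{\wcol}{wcol}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Uniform Orderings of Sparse Graphs]{Upper and Lower Bounds for\\ Uniform Orderings of Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The strong and weak colouring numbers $\scol_r(G)$ and $\wcol_r(G)$ are defined by optimising a vertex ordering separately for each radius $r$. Answering a question of Dvo\v{r}\'ak, van den Heuvel and Kierstead proved that every graph has a single ordering whose strong $r$-colouring number is at most $(2^r+1)\scol_{2r}(G)^{4r}$ for all $r$. They asked for the correct order of such a bound, and whether the radius has to be doubled.

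We prove that the radius need not increase at all, and that the optimal exponent is then $\Theta(\log r)$. In particular, every graph has one ordering that achieves $r^{O(1)}\scol_r(G)^{1+\log_{3/2}r}$ for all $r$, while no bound of this kind has exponent less than $\lfloor\log_2r\rfloor-1$. Up to a factor polynomial in $r$, the same ordering is quadratic in $\scol_{2r-1}(G)$ and linear in $\scol_{3r-2}(G)$.

For weak colouring numbers we determine the exponent exactly. One ordering achieves $O(r^4)\wcol_r(G)^2$ for all $r$, and the exponent $2$ is best possible for every $r\geq4$.
\end{abstract}

\keywords{graph, strong colouring number, weak colouring number, uniform ordering, bounded expansion}
\subjclass{05C15, 05C75}

\maketitle
\tableofcontents

\section{Introduction}

Can one ordering of the vertices show that a graph is sparse at every scale? At the smallest scale, sparsity is witnessed by an ordering in which each vertex has few earlier neighbours. Such an ordering says little about longer paths. For example, the $1$-subdivision of a large complete graph has one, although its original vertices are pairwise at distance two.

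Kierstead and Yang~\cite{KY} therefore counted the earlier vertices that can be reached along suitable paths of length at most $r$. This gives the \emph{strong} and \emph{weak $r$-colouring numbers} $\scol_r(G,\sigma)$ and $\wcol_r(G,\sigma)$ of an ordering $\sigma$. Their minima over $\sigma$ are denoted by $\scol_r(G)$ and $\wcol_r(G)$. Zhu~\cite{Zhu} proved that a class has bounded expansion, in the sense of Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO}, if and only if these parameters are bounded on the class for each $r$. The orderings themselves are used in algorithms for domination~\cite{Dvorak} and first-order model checking~\cite{GKS}; see the survey~\cite{Siebertz}.

The definition allows a different ordering for every radius. For classes excluding a minor or a topological minor, the known constructions give an ordering that serves all radii at once~\cite{HOQRS,KPRS}. Dvo\v{r}\'ak asked whether such \emph{uniform} orderings exist in every class with bounded expansion. Van den Heuvel and Kierstead~\cite{HK} proved that they do, and a simpler proof of their existence appears in~\cite{Siebertz}.

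The bound in~\cite{HK} loses in two ways: it doubles the radius, and it raises the colouring number to the power $4r$. The lower bound given there has exponent only about $1.62$. In their closing discussion, van den Heuvel and Kierstead ask for the true order of the loss, and suggest that radius $2r$ may be unavoidable. We answer these questions as follows.
\begin{itemize}
\item Doubling the radius is unnecessary. Every graph $G$ has an ordering $\sigma$ such that, for all $r$,
\[\scol_r(G,\sigma)\leq 2^{14}r^{11}\scol_r(G)^{1+\log_{3/2}r}\,;\]
see Section~\ref{sec:upper}.
\item A logarithmic exponent is necessary. So the loss is not polynomial, and its exponent is determined to within a constant factor; see Section~\ref{sec:lower}.
\item A larger radius buys a smaller exponent. The same ordering gives exponent $2$ in terms of $\scol_{2r-1}(G)$, and exponent $1$ in terms of $\scol_{3r-2}(G)$; see Section~\ref{sec:upper}.
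\item The ordering can also be made to satisfy $\wcol_r(G,\sigma)\leq2^{14}r^4\wcol_r(G)^2$ for all $r$, and this exponent is optimal for $r\geq4$; see Section~\ref{sec:weak}.
\end{itemize}
The main tool is a strategy for an online separation game, which is given in Section~\ref{sec:game}.

\section{Generalised Colouring Numbers}

Graphs are finite and simple, and radii are positive integers. The \emph{length} of a path is its number of edges. If $x$ and $y$ lie on a path $P$, then $xPy$ is the subpath between them. When an edge is replaced by a path, the new vertices are called \emph{division vertices}.

Let $\sigma$ be a linear ordering of $V(G)$, and let $v\leq_\sigma u$. Then $v$ is \emph{strongly $r$-reachable} from $u$ if some path from $u$ to $v$ of length at most $r$ has all its internal vertices later than $u$. It is \emph{weakly $r$-reachable} from $u$ if $v$ is the earliest vertex of some path from $u$ to $v$ of length at most $r$. The sets of such vertices $v$ are denoted by $S_r[G,\sigma,u]$ and $W_r[G,\sigma,u]$. Both contain $u$. Define
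\[\scol_r(G,\sigma)=\max_u|S_r[G,\sigma,u]|\qquad\text{and}\qquad\wcol_r(G,\sigma)=\max_u|W_r[G,\sigma,u]|\,.\]

For comparison, here is the earlier bound. Our proofs do not use it.

\begin{theorem}[\cite{HK}]
Every graph $G$ has an ordering $\sigma$ such that
$\scol_r(G,\sigma)\leq(2^r+1)\scol_{2r}(G)^{4r}$ for all $r$.
\end{theorem}

We shall bound $\scol_r(G,\sigma)$ in terms of $\scol_R(G)$ for every $R\geq r$. The exponent is governed by
\[h(r,R)=\left\lfloor\log_{3/2}\frac{R}{R-r+1}\right\rfloor.\]
Observe that
\begin{equation}\label{eq:h}
h(r,r)\leq\log_{3/2}r,\qquad h(r,2r-1)\leq1,\qquad h(r,R)=0\ \text{ for }R\geq3r-2\,.
\end{equation}

\section{The Blocking Game}\label{sec:game}

The \emph{blocking game} on a graph $G$ is played by Presenter and Blocker. They build two sets $A,Y\subseteq V(G)$, both initially empty. A round has three steps.
\begin{enumerate}
\item Presenter adds any number of vertices, possibly none, to $Y$.
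\item Presenter adds one new vertex to $A$. This vertex is \emph{presented}, and it may belong to $Y$.
\item Blocker adds any number of vertices to $Y$. These vertices are \emph{blocked}.
\end{enumerate}
Two distinct vertices of $A$ are \emph{$r$-linked} if they are joined by a path of length at most $r$ with no internal vertex in $Y$. Blocker wants to block few vertices, while keeping each vertex of $A\setminus Y$ linked to few others.

Some ingredients of the strategy below are familiar. Selecting a vertex once it has been visited often enough is the principle of the activation strategies in~\cite{KY,HK}. Representing a ball by its earliest vertex is used for neighbourhood covers in~\cite{GKS}. The additional point here is a recursion that gains a factor of $3/2$ in spare radius at each step.

\subsection{The Strategy}

Fix $r\leq R$ and $0<\eps\leq1$. Let $k=\scol_R(G)$ and $h=h(r,R)$. Fix an ordering $<$ with $\scol_R(G,<)=k$, and write $S(w)=S_R[G,<,w]$. Define
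\[s_0=R-r,\qquad d_t=\lfloor s_t/2\rfloor,\qquad s_{t+1}=s_t+d_t+1\,.\]
Let $T$ be the largest index with $s_T<R$. Since $s_{t+1}+1\geq\frac32(s_t+1)$, we have $(3/2)^T(R-r+1)\leq R$. Hence $T\leq h$.

A \emph{type} is a binary string $\alpha$ of length $|\alpha|\leq T$. Let $\|\alpha\|$ be its number of ones, and let $\bar\alpha$ be obtained by exchanging zeros and ones. There are fewer than $2^{h+1}$ types.

Suppose that $u$ is presented, and let $Y_u$ be the set $Y$ at that moment. For a vertex $x$ and $0\leq t\leq T$, consider the paths that start at $x$, have length at most $d_t$, and have no vertex in $Y_u$ except possibly $x$. The one-vertex path is one of them. Choose such a path $Q^u_t(x)$ whose last vertex is earliest, and call this last vertex $w^u_t(x)$. Every initial subpath of $Q^u_t(x)$ was also a candidate. Thus $w^u_t(x)$ is the earliest vertex of $Q^u_t(x)$.

We associate three sets with $u$ and each type. For the empty string let $X^u_\emptyset=\{u\}$. Given $X^u_\alpha$ with $|\alpha|=t$, let
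\[N^u_\alpha=\bigcup_{x\in X^u_\alpha}V\big(Q^u_t(x)\big)\qquad\text{and}\qquad Z^u_\alpha=\bigcup_{x\in X^u_\alpha}S\big(w^u_t(x)\big)\,,\]
and, if $t<T$, let
\[X^u_{\alpha0}=X^u_\alpha\qquad\text{and}\qquad X^u_{\alpha1}=Z^u_\alpha\setminus Y_u\,.\]
These sets are never changed in later rounds. By induction, $|X^u_\alpha|\leq k^{\|\alpha\|}$ and $X^u_\alpha\cap Y_u\subseteq\{u\}$. Since $d_t+1\leq R$ for $t\leq T$,
\begin{equation}\label{eq:sizes}
|N^u_\alpha|\leq Rk^{\|\alpha\|},\qquad|Z^u_\alpha|\leq k^{\|\alpha\|+1},\qquad N^u_\alpha\cap Y_u\subseteq\{u\}\,.
\end{equation}

The \emph{$\alpha$-load} of a vertex $z$ is the number of vertices $u\in A$ with $z\in N^u_\alpha$. The \emph{conflict digraph} has vertex set $A$. It has an arc from $u$ to $v\neq u$ whenever $Z^u_\alpha\cap N^v_{\bar\alpha}\neq\emptyset$ for some type $\alpha$. Loads never decrease and arcs never disappear. Let
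\[M=\left\lceil2^{h+2}R/\eps\right\rceil\qquad\text{and}\qquad\Delta=2^{h+1}(M+1)k^{h+1}\,.\]
In each round, Blocker blocks every vertex outside $Y$ that satisfies one of the following conditions:
\begin{itemize}
\item[(B1)] its $\alpha$-load is at least $Mk^{\|\alpha\|}$ for some type $\alpha$;
\item[(B2)] it belongs to $A$ and has indegree greater than $2\Delta/\eps$ in the conflict digraph.
\end{itemize}

\subsection{Analysis of the Strategy}

\begin{lemma}\label{lem:out}
At all times, every vertex of the conflict digraph has outdegree at most $\Delta$.
\end{lemma}

\begin{proof}
The $\alpha$-load of $z$ increases only when a vertex $u$ with $z\in N^u_\alpha$ is presented, and then it increases by one. By \eqref{eq:sizes}, either $z=u$, which happens at most once, or $z\notin Y_u$. In the second case the load was less than $Mk^{\|\alpha\|}$ before the increase, by (B1). Thus every $\alpha$-load is at most $Mk^{\|\alpha\|}+1\leq(M+1)k^{\|\alpha\|}$.

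Fix $u\in A$ and a type $\alpha$. The number of vertices $v$ for which $N^v_{\bar\alpha}$ meets $Z^u_\alpha$ is at most
\[k^{\|\alpha\|+1}\cdot(M+1)k^{\|\bar\alpha\|}=(M+1)k^{|\alpha|+1}\leq(M+1)k^{h+1}\,.\]
Summing over the types gives the result.
\end{proof}

\begin{lemma}\label{lem:cost}
At the end of each round, the total number of blocked vertices is at most $\eps|A|$.
\end{lemma}

\begin{proof}
By \eqref{eq:sizes}, the $\alpha$-loads sum to at most $Rk^{\|\alpha\|}|A|$. So at most $R|A|/M$ vertices satisfy (B1) for a given type, and at most $2^{h+1}R|A|/M\leq\eps|A|/2$ satisfy it for some type. By Lemma~\ref{lem:out} there are at most $\Delta|A|$ arcs, so at most $\eps|A|/2$ vertices satisfy (B2). Every blocked vertex still satisfies (B1) or (B2).
\end{proof}

The next lemma is the heart of the argument.

\begin{lemma}\label{lem:arc}
If $u,v\in A$ are $r$-linked, then the conflict digraph has an arc between $u$ and $v$ in at least one direction.
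\end{lemma}

\begin{proof}
Let $P$ be a path from $u$ to $v$ of length at most $r$ with no internal vertex in $Y$. Since $Y$ only grows, no internal vertex of $P$ is in $Y_u\cup Y_v$.

Consider the triples $(\alpha,x,y)$ such that $\alpha$ is a type, $x$ and $y$ are distinct vertices of $P$ with $x$ closer to $u$ along $P$, and
\[x\in X^u_\alpha,\qquad y\in X^v_{\bar\alpha},\qquad xPy\text{ has length at most }R-s_{|\alpha|}\,.\]
One such triple is $(\emptyset,u,v)$. Choose a triple with $t=|\alpha|$ maximum. Let $Q=Q^u_t(x)$ and $Q'=Q^v_t(y)$, and let $w$ and $w'$ be their last vertices. The roles of $(u,\alpha,x)$ and $(v,\bar\alpha,y)$ are symmetric, so assume that $w'\leq w$.

We claim that $S(w)$ meets $Q'$. This gives an arc from $u$ to $v$, because $S(w)\subseteq Z^u_\alpha$ and $V(Q')\subseteq N^v_{\bar\alpha}$. The claim is clear if $w'=w$, so assume that $w'<w$.

Walk from $w$ back along $Q$ to $x$, then along $P$ to $y$, and then along $Q'$ to $w'$. This walk has length at most $2d_t+R-s_t\leq R$. Let $z$ be its first vertex that is earlier than $w$. The part of the walk up to $z$ contains a path from $w$ to $z$ whose internal vertices are later than $w$. Hence $z\in S(w)$.

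Suppose that $z$ is not on $Q'$. It is not on $Q$ either, since $w$ is the earliest vertex of $Q$. So $z$ is an internal vertex of $xPy$. Thus $xPz$ has no vertex in $Y_u$ except possibly $x$, and it ends at a vertex earlier than $w$. By the choice of $Q$, the length of $xPz$ is at least $d_t+1$. Therefore $zPy$ has length at most
\[R-s_t-d_t-1=R-s_{t+1}\,.\]
Since $z\neq y$, this implies $s_{t+1}<R$. So $\alpha1$ is a type. Moreover, $z\in Z^u_\alpha\setminus Y_u=X^u_{\alpha1}$ and $y\in X^v_{\bar\alpha}=X^v_{\bar\alpha0}$. Now the triple $(\alpha1,z,y)$ contradicts the choice of $t$. Hence $z$ is on $Q'$, as claimed.
\end{proof}

\begin{theorem}\label{thm:game}
Let $r\leq R$ and $0<\eps\leq1$, and let $h=h(r,R)$. On every graph $G$, Blocker has a strategy such that at the end of each round:
\begin{enumerate}
\item[(a)] at most $\eps|A|$ vertices have been blocked in total;
\item[(b)] every vertex of $A\setminus Y$ is $r$-linked to at most $48\cdot4^hR\,\eps^{-2}\scol_R(G)^{h+1}$ vertices.
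\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is Lemma~\ref{lem:cost}. By Lemmas~\ref{lem:out} and~\ref{lem:arc} and by (B2), a vertex of $A\setminus Y$ is $r$-linked to at most $\Delta+2\Delta/\eps\leq3\Delta/\eps$ vertices. Since $M+1\leq2^{h+3}R/\eps$, we have $\Delta\leq16\cdot4^hRk^{h+1}/\eps$. This proves (b).
\end{proof}

Note that (b) remains true if further vertices are added to $Y$.

\section{Strong Colouring Numbers}

\subsection{Upper Bounds}\label{sec:upper}

Following van den Heuvel and Kierstead~\cite{HK}, we treat several graphs on one vertex set, each with its own radius and weight. The ordering comes from a chain of sets that are enlarged until no short path causes trouble. In this respect the construction resembles the closure procedure of Drange et al.~\cite{Drange}. Closures also appear in the recent preprint~\cite{Shallow} on strong colouring numbers and shallow minors. We work directly with optimal orderings, because the density of shallow minors is not controlled at the radius we need. Indeed, subdividing each edge of $K_n$ exactly $r$ times gives a graph with $\scol_r\leq3$ that has a $K_n$-minor of depth $\lceil r/2\rceil$.

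\begin{lemma}\label{lem:merge}
Let $G_1,\dots,G_m$ be graphs with the same vertex set $V$. For each $a\in\{1,\dots,m\}$, let $r_a\leq R_a$ be radii, let $h_a=h(r_a,R_a)$, and let $\eps_a>0$, where $\sum_a\eps_a\leq1$. Then $V$ has an ordering $\sigma$ such that for every $a$,
\[\scol_{r_a}(G_a,\sigma)\leq800\cdot4^{h_a}R_a\,\eps_a^{-2}\scol_{R_a}(G_a)^{h_a+1}\,.\]
\end{lemma}

\begin{proof}
Choose $L\geq1$ with $2^L>|V|$. We build sets $V=V_0\supseteq V_1\supseteq\dots\supseteq V_L$, where $V_1,\dots,V_L$ are initially empty and only grow.

For each $i\in\{0,\dots,L-1\}$ and each $a$, we run a blocking game on $G_a$, called game $(i,a)$. In this game Blocker uses Theorem~\ref{thm:game} with parameters $r_a$, $R_a$ and $\eps_a/4$. As long as there is a pair $(i,a)$ and a vertex $u\in V_i$ not yet presented in game $(i,a)$, play a round of that game as follows. Presenter enlarges $Y$ to the current set $V_{i+1}$ and presents $u$. The vertices that Blocker blocks are then added to each of $V_1,\dots,V_{i+1}$. The set $Y$ of game $(i,a)$ is always contained in $V_{i+1}$, so these moves are legal. The process stops, since each vertex is presented at most once in each game. At the end, the set $A$ of game $(i,a)$ is $V_i$.

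Let $n_i$ be the final size of $V_i$. Every vertex of $V_{i+1}$ was blocked in some game $(j,a)$ with $j\geq i$. By Theorem~\ref{thm:game}(a),
\[n_{i+1}\leq\tfrac14(n_i+n_{i+1}+\dots+n_{L-1})\,.\]
We claim that $n_{i+1}\leq n_i/2$ for all $i<L$, and use downward induction on $i$. The claim for larger indices gives $n_{i+1}+\dots+n_{L-1}\leq2n_{i+1}$, where the sum is empty if $i=L-1$. Thus $n_{i+1}\leq n_i/4+n_{i+1}/2$, which proves the claim. In particular, $V_L=\emptyset$.

Let $\sigma$ list the sets $V_i\setminus V_{i+1}$ in decreasing order of $i$, each in any order. Consider $u\in V_i\setminus V_{i+1}$. Let $v\neq u$ be strongly $r_a$-reachable from $u$ in $G_a$, along a path $P$. Then $v$ is earlier than $u$, so $v\in V_i$. The internal vertices of $P$ are later than $u$, so none of them is in $V_{i+1}$. Hence $u$ and $v$ are $r_a$-linked at the end of game $(i,a)$, and $u\notin Y$ in that game. By Theorem~\ref{thm:game}(b), there are at most $768\cdot4^{h_a}R_a\eps_a^{-2}\scol_{R_a}(G_a)^{h_a+1}$ such vertices $v$. Counting $u$ itself gives the result.
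\end{proof}

We now obtain the main result.

\begin{theorem}\label{thm:strong}
Every graph $G$ has an ordering $\sigma$ such that for all $r\leq R$, with $h=h(r,R)$,
\[\scol_r(G,\sigma)\leq2^{14}\,4^hR^7\scol_R(G)^{h+1}\,.\]
\end{theorem}

\begin{proof}
Let $n=|V(G)|$. Apply Lemma~\ref{lem:merge} with one copy of $G$ for each pair $r\leq R\leq3n$, and give this pair the weight $1/(4R^3)$. The total weight is at most $\sum_{R\geq1}1/(4R^2)<\frac12$. Since $800\cdot16<2^{14}$, the bound holds for these pairs.

Now let $R>3n$, and put $r'=\min\{r,n\}$. Every path has length less than $n$, so $\scol_r(G,\sigma)=\scol_{r'}(G,\sigma)$ and $\scol_R(G)=\scol_{3n}(G)$. Also $h(r',3n)=0$. Thus the bound for $(r',3n)$ implies the bound for $(r,R)$.
\end{proof}

Since $4^{\log_{3/2}r}\leq r^4$, Theorem~\ref{thm:strong} and \eqref{eq:h} imply:

\begin{corollary}\label{cor:strong}
Every graph $G$ has an ordering $\sigma$ such that for all $r$:
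\begin{enumerate}
\item[(a)] $\scol_r(G,\sigma)\leq2^{14}r^{11}\scol_r(G)^{1+\log_{3/2}r}$;
\item[(b)] $\scol_r(G,\sigma)\leq2^{16}(2r)^7\scol_{2r-1}(G)^2$;
\item[(c)] $\scol_r(G,\sigma)\leq2^{14}(3r)^7\scol_{3r-2}(G)$.
\end{enumerate}
\end{corollary}

\subsection{Lower Bounds}\label{sec:lower}

Van den Heuvel and Kierstead~\cite{HK} constructed graphs in which every ordering loses a power $(1+\sqrt5)/2$ at one of two radii. We now show that the necessary power is unbounded, and grows like $h(r,R)$. The graphs are built from trees. A small radius forces most parents to precede their children, while a large radius calls for the opposite order.

\begin{lemma}\label{lem:trees}
Let $r\leq R$, let $q=R-r+1$, and assume that $j=\lfloor\log_2(R/q)\rfloor-1$ is positive. Let $\rho=q2^{j-1}$. For every integer $b\geq2$ there is a graph $G$ such that:
\begin{enumerate}
\item[(a)] $\scol_\rho(G)\leq3$;
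\item[(b)] $\scol_R(G)\leq2jb+1$;
\item[(c)] every ordering $\sigma$ with $\scol_\rho(G,\sigma)\leq b/2$ has $\scol_r(G,\sigma)\geq(b/2)^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the complete $b$-ary tree of height $j$, and call its vertices \emph{nodes}. The words depth, parent and child refer to this tree. Let $F$ be obtained by replacing each edge between depths $i-1$ and $i$ by a path of length $q2^{i-1}$. A node of depth $i$ is at distance $q(2^i-1)$ from the root of $F$. Let $H=q(2^j-1)$. Then $2H\leq R-2q<r$.

Suppose that $\mu$ is a leaf, and $\nu$ is a node that is not on the path from $\mu$ to the root. If their lowest common ancestor has depth $i-1$, then
\begin{equation}\label{eq:dist}
\operatorname{dist}_F(\mu,\nu)\geq H-q(2^{i-1}-1)+q2^{i-1}=H+q\,.
\end{equation}

Let $n=b^j$, and properly colour the edges of $K_{n,n}$, using the $n$ leaves of $F$ as colours. For each vertex $a$ of $K_{n,n}$ take a copy $F_a$ of $F$. For each edge $aa'$ of colour $\mu$, join the copies of $\mu$ in $F_a$ and $F_{a'}$ by a new path of length $r-2H$, called a \emph{$\mu$-bridge}. This defines $G$.

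In the orderings for (a) and (b), all division vertices come after all nodes. Here the internal vertices of bridges count as division vertices. So a node strongly reaches only nodes. A division vertex strongly reaches itself and at most one vertex in each direction, at any radius.

For (a), order the nodes of $G$ by increasing depth. A node that is not a leaf is at distance at least $\rho$ from every leaf, so it strongly $\rho$-reaches at most itself and its parent. A leaf strongly $\rho$-reaches at most itself, its parent, and the other end of its bridge.

For (b), list the nodes of $F$ in postorder. Thus the nodes of each rooted subtree are consecutive, and its root comes last among them. Replace each node in this list by all its copies, in any order. Let $x$ be a copy of $\nu$, and let $P$ be a path showing that $y\neq x$ is strongly $R$-reachable from $x$. Then $y$ is a copy of a node $\nu'$ that is not after $\nu$ in the postorder.

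Suppose that $P$ contains a $\mu$-bridge. If $\mu$ is before $\nu$, then both ends of the bridge are earlier than $x$, which is impossible. If $\mu$ is after $\nu$, then neither $\nu$ nor $\nu'$ is on the path from $\mu$ to the root. Contracting the bridges of $P$ and identifying the copies of $F$ gives a walk in $F$ from $\nu$ to $\nu'$ through $\mu$. By \eqref{eq:dist}, the length of $P$ is at least
\[2(H+q)+(r-2H)=r+2q>R\,,\]
which is again impossible. Hence $\mu=\nu$. Each copy of $F$ meets at most one $\nu$-bridge, so $y$ lies in one of at most two copies of $F$ determined by $x$.

If $\nu'=\nu$, then $P$ contains a bridge and $\nu$ is a leaf. Otherwise $P$ enters $y$ from its parent, since the children of $y$ are earlier than $x$. In that case the parent of $\nu'$ is not before $\nu$ in the postorder, so its subtree contains $\nu$. In both cases, $\nu'$ is a child of a node on the path from $\nu$ to the root. There are at most $jb$ such children, which proves (b).

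For (c), call a child $y$ of a node $x$ \emph{good} if $x$ is the earliest vertex, with respect to $\sigma$, of the subdivided edge from $x$ to $y$. These paths have length at most $\rho$ and share only $x$. So the children of $x$ that are not good yield distinct vertices of $S_\rho[G,\sigma,x]$. Hence every node other than a leaf has at least $b/2$ good children.

Let $u$ be the latest of the roots, say the root of $F_a$. Repeatedly passing to good children gives at least $(b/2)^j$ paths from $u$ to distinct leaves of $F_a$, each with $u$ as its earliest vertex. Extend each of them across its bridge and up to the root of the copy $F_{a'}$ on the other side. The extended path has length $r$ and ends at a vertex earlier than $u$. Its first vertex earlier than $u$ belongs to $S_r[G,\sigma,u]$, and lies inside the bridge or in $F_{a'}$. Distinct leaves give distinct bridges and distinct copies $F_{a'}$. This proves (c).
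\end{proof}

By Corollary~\ref{cor:strong}(a), the ordering in Theorem~\ref{thm:strong} satisfies the hypothesis of Lemma~\ref{lem:trees}(c) once $b$ is large. So for every pair $r\leq R$, the exponent in that theorem cannot be reduced below $\lfloor\log_2\frac{R}{R-r+1}\rfloor-1$.

The case $R=r$ deserves a separate statement. Say a sequence $(f_r)_{r\geq1}$ of non-decreasing functions is \emph{attainable} if every graph $G$ has an ordering $\sigma$ with $\scol_r(G,\sigma)\leq f_r(\scol_r(G))$ for all $r$.

\begin{theorem}\label{thm:exponent}
The sequence $f_r(k)=2^{14}r^{11}k^{1+\log_{3/2}r}$ is attainable. Conversely, for every attainable sequence and every fixed $r\geq4$,
\[f_r(k)=\Omega\big(k^{\lfloor\log_2r\rfloor-1}\big)\qquad\text{as }k\to\infty\,.\]
\end{theorem}

\begin{proof}
The first claim is Corollary~\ref{cor:strong}(a). For the second, apply Lemma~\ref{lem:trees} with $R=r$, so that $j=\lfloor\log_2r\rfloor-1$. For every integer $b\geq2f_\rho(3)$ it gives $f_r(2jb+1)\geq(b/2)^j$.
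\end{proof}

Since $\log_{3/2}r<1.71\log_2r$ for $r\geq2$, the two exponents are close, but we have not determined the leading constant.

\begin{open}
Is there an attainable sequence in which $f_r$ is a polynomial of degree $\log_2r+O(1)$?
\end{open}

\section{Weak Colouring Numbers}\label{sec:weak}

Van den Heuvel and Kierstead~\cite{HK} also bound $\scol_r(G,\sigma)$ by $(2^r+1)\wcol_{2r}(G)^2$. Converting this into a bound on $\wcol_r(G,\sigma)$ by the standard inequality $\wcol_r(G,\sigma)\leq\scol_r(G,\sigma)^r$ from~\cite{KY} gives exponent $2r$. In this section we prove that the correct exponent is $2$, with no change of radius. The auxiliary graph in the next lemma is the one used in~\cite{HK}.

\begin{lemma}\label{lem:aux}
For every graph $G$ and radius $r$ there is a graph $H_r$ on $V(G)$ such that $\scol_1(H_r)\leq\wcol_r(G)$, and every ordering $\sigma$ satisfies
\[\wcol_r(G,\sigma)\leq\wcol_r(G)\cdot\scol_1(H_r,\sigma)\,.\]
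\end{lemma}

\begin{proof}
Let $\tau$ be an ordering with $\wcol_r(G,\tau)=\wcol_r(G)$. In $H_r$, join each vertex $u$ to all other vertices of $W_r[G,\tau,u]$. Then $\scol_1(H_r,\tau)=\wcol_r(G)$.

Let $v\in W_r[G,\sigma,u]$, as witnessed by a path $P$. Let $z$ be the earliest vertex of $P$ with respect to $\tau$. Then $z\in W_r[G,\tau,u]$ and $z\in W_r[G,\tau,v]$. So $v$ is equal or adjacent to $z$ in $H_r$. Since $v\leq_\sigma z$, we have $v\in S_1[H_r,\sigma,z]$. Given $u$, there are at most $\wcol_r(G)$ choices for $z$, and then at most $\scol_1(H_r,\sigma)$ choices for $v$.
\end{proof}

\begin{theorem}\label{thm:weak}
The ordering $\sigma$ in Theorem~\ref{thm:strong} can be chosen so that, in addition,
\[\wcol_r(G,\sigma)\leq2^{14}r^4\wcol_r(G)^2\qquad\text{for all }r\,.\]
\end{theorem}

\begin{proof}
It suffices to consider $r\leq|V(G)|$. In the proof of Theorem~\ref{thm:strong}, add each graph $H_r$ to the application of Lemma~\ref{lem:merge}, with both radii equal to $1$ and with weight $1/(4r^2)$. The total weight remains less than $1$. Since $h(1,1)=0$, we obtain $\scol_1(H_r,\sigma)\leq2^{14}r^4\wcol_r(G)$. Now apply Lemma~\ref{lem:aux}.
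\end{proof}

Corollary~\ref{cor:strong}(c) and Theorem~\ref{thm:weak} imply that polynomial bounds never require more than one ordering.

\begin{corollary}
Let $\mathcal C$ be a class of graphs such that $\scol_r(G)=O(r^d)$ for $G\in\mathcal C$. Then every $G\in\mathcal C$ has an ordering $\sigma$ with $\scol_r(G,\sigma)=O(r^{d+7})$ for all $r$. Likewise, if $\wcol_r(G)=O(r^d)$ for $G\in\mathcal C$, then one ordering gives $\wcol_r(G,\sigma)=O(r^{2d+4})$ for all $r$.
\end{corollary}

It remains to show that the exponent $2$ is needed. As in the example of~\cite{HK}, we connect pairs of vertex groups through single vertices.

\begin{lemma}\label{lem:hubs}
For every $r\geq4$ and all positive integers $m$ and $n$, there is a graph $G$ such that:
\begin{enumerate}
\item[(a)] $\wcol_1(G)\leq3$;
\item[(b)] $\wcol_r(G)\leq2mn+r$;
\item[(c)] every ordering $\sigma$ with $\wcol_1(G,\sigma)\leq m/2$ has $\wcol_r(G,\sigma)\geq n^2/8$.
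\end{enumerate}
\end{lemma}

\begin{proof}
Take an array of vertices, called \emph{hubs}, with $n$ rows and $mn$ columns. For each row add $n$ \emph{row vertices}, and for each column add $n$ \emph{column vertices}. Share out the hubs of each row among its row vertices, so that each row vertex \emph{owns} $m$ hubs. Join each hub to its owner by an edge, to every other row vertex of its row by a path of length $2$, and to every column vertex of its column by a path of length $r-2$. This defines $G$.

For (a), put the row and column vertices first, then the hubs, and then the division vertices. Each vertex has at most two earlier neighbours.

For (b), put the hubs first, then the row and column vertices, and then the division vertices. Fix a vertex $x$. Deleting the hubs leaves subdivided stars, each of which has its centre as its earliest vertex. So $x$ weakly reaches at most $r$ vertices other than hubs. We show that at most $2mn$ hubs are within distance $r$ of $x$. Hubs in different rows are at distance at least $2(r-2)\geq r$, and equality requires them to be in the same column. Hubs at distance at most $2$ have the same owner.

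If $x$ lies on a path from a row vertex to a hub, then the hubs within distance $r$ of $x$ lie in one row and at most one column. There are at most $mn+n$ of them. Otherwise $x$ is a column vertex $v$, or an internal vertex of the path from a column vertex $v$ to a hub $z$. A path from $x$ that starts towards $z$ and passes through it reaches only hubs in the row of $z$. A path that leaves through $v$ uses at least $r-2$ edges to reach one of the $n$ hubs in the column of $v$, and then reaches only hubs with the same owner. This gives at most $mn+mn$ hubs, and proves (b).

For (c), note that each row vertex is earlier than at least $m/2$ of the hubs that it owns. So the $i$-th latest row vertex of a row is earlier than at least $im/2$ hubs of that row. Summing over $i$ and over the rows gives at least $mn^3/4$ pairs $(u,z)$ in which $u$ is a row vertex and $z$ is a later hub of its row. For each such pair and each column vertex $v$ of the column of $z$, take the path from $u$ through $z$ to $v$ given by the construction. This yields at least $mn^4/4$ paths of length at most $r$.

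Let $y$ be the earliest vertex of one of these paths. Then $y\neq z$. If $y$ is on the same side of $z$ as $u$, record the pair $(v,y)$, and otherwise record $(u,y)$. In each case $y$ is weakly $r$-reachable from the first entry. The recorded pair determines both $u$ and $v$, and hence the path. There are $n^2+mn^2\leq2mn^2$ row and column vertices. So one of them weakly $r$-reaches at least $n^2/8$ vertices.
\end{proof}

Fixing an integer $m\geq2g_1(3)$ in Lemma~\ref{lem:hubs} and letting $n$ grow gives:

\begin{theorem}
Let $(g_r)_{r\geq1}$ be non-decreasing functions such that every graph $G$ has an ordering $\sigma$ with $\wcol_r(G,\sigma)\leq g_r(\wcol_r(G))$ for all $r$. Then $g_r(k)=\Omega(k^2)$ for every fixed $r\geq4$.
\end{theorem}

\end{document}
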